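# Linear and unitary groups as factors of finite fundamental groups of plane curve complements

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

We construct irreducible complex plane curves $C\subset\mathbb P^2$ for which $\pi_1(\mathbb P^2\setminus C)$ is finite and has a prescribed special linear or special unitary group as a direct factor.

Zariski [20] found that the complement of the three cuspidal quartic has a non-abelian fundamental group of order $12$. Degtyarev [7] found a quintic with a group of order $320$. Oka proposed the search for further finite non-abelian groups, and Shimada [16] responded with central extensions of all the dihedral groups $D_q$ with $q$ odd. The transformations of Oka [14], Uludağ [17] and Garber [9] replace a known group by a central extension of it. A few non-solvable finite groups occur for sextics; their commutator subgroups include $SL_2(5)$ and $SL_2(19)$ (see [8]). In the published examples known to us, only finitely many non-abelian simple groups appear.

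Let $p$ be an odd prime, and let $k\ge3$ be an integer prime to $p$. Consider the elements $\lambda\in\overline{\mathbb F}_p$ with $\lambda^k=1$ and $\lambda\ne\pm1$. For such a $\lambda$, write $\mathbb F_p(\lambda+\lambda^{-1})=\mathbb F_q$, and put
$$
G_\lambda=\begin{cases}SL_n(q)&\text{if }\lambda\in\mathbb F_q,\\ SU_n(q)&\text{if }\lambda\notin\mathbb F_q,\end{cases}
\qquad\qquad G(n,p,k)=\prod_\lambda G_\lambda .
$$
The product has one factor for each orbit under $\lambda\mapsto\lambda^p$ and $\lambda\mapsto\lambda^{-1}$.

**Theorem.** *For every $n\ge12$ there is an irreducible curve $C\subset\mathbb P^2$ such that*
$$
\pi_1(\mathbb P^2\setminus C)\;\cong\;G(n,p,k)\times\mathbb Z/(d),\qquad d=\deg C .
$$

**Corollary.** *Let $n\ge12$.*

1. *For every odd prime power $q$, the group $SU_n(q)$ is a direct factor of a finite group $\pi_1(\mathbb P^2\setminus C)$. The same holds for $SL_n(q)$ when $q>3$.*
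2. *If $p\equiv1$ modulo $3$ or modulo $4$, then $SL_n(p)\times\mathbb Z/(d)$ is the group of an irreducible curve for some $d$. If $p\equiv-1$ modulo $3$ or modulo $4$, the same holds for $SU_n(p)\times\mathbb Z/(d)$.*
3. *If $2f+1$ is a prime modulo which $p$ is a primitive root, then $SU_n(p^f)\times\mathbb Z/(d)$ is the group of an irreducible curve for some $d$.*

For (1), take $k=q+1$ or $k=q-1$, and $\lambda$ of order $k$. The element $\lambda+\lambda^{-1}$ of $\mathbb F_q$ lies in no proper subfield $\mathbb F_{q_0}$, since otherwise $k$ would divide $q_0\pm1$. For (2) and (3), take $k=3$, $4$ or $2f+1$; in these cases there is a single orbit.

This does not classify the finite groups of plane curves. We cannot in general remove the other factors in (1), we do not treat even $q$, and we do not describe the singularities of $C$.

The construction starts from an observation on [16]. The substitution $f=S^mX+T^q$, $g=S^mY+T^p$ used there makes a power of a meridian central. A substitution of the same kind makes the boundary of any small holomorphic disk central (§1). We apply it to the discriminant of
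$$
x^n+a_1x^{n-1}+\dots+a_{n-1}x+s^k .
$$
The problem then becomes one of presenting $G(n,p,k)$, up to a central extension, by braids subject only to relations that bound such disks. We show that seven powers of twists suffice (Proposition 3).

For symplectic groups over $\mathbb F_p$, presentations by braids are due to Assion [2] and Wajnryb [19]. That powers of twists suffice in that case follows from the work of Brendle, Margalit and Putman [5] and of Banerjee and Huxford [3]. The representation we use is a specialization of the Gassner representation. Images of such specializations have been studied by Venkataramana [18], Rains [15] and Nesterov [13], and our use of two opposite unipotent radicals in §2 follows [18]. Here we need the kernel, which is treated in §§3 and 4. The commutator calculation in §3 resembles that of Moishezon and Teicher for their group $\tilde B_n$ [12]. The centrality argument is modeled on the classical one for $K_2$. The Theorem is proved in §5.

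*Conventions.*

(i) We write $[a,b]=aba^{-1}b^{-1}$. We say that $a$ *inverts* $b$ if $aba^{-1}=b^{-1}$.

(ii) We use the following fact without comment. If $D$ is a connected smooth hypersurface in a connected complex manifold $M$, then $\pi_1(M)$ is the quotient of $\pi_1(M\setminus D)$ by the normal closure of a meridian of $D$.

(iii) For standard facts on braids we refer to [4].

## §1. Two operations on hypersurfaces

Let $\Omega\subset\mathbb A^N$ be the complement of a hypersurface $\{F=0\}$, and put $\Pi=\pi_1(\Omega)$. We call $g\in\Pi$ an *arc element* if there is a holomorphic germ $\gamma:(\mathbb C,0)\to\mathbb A^N$ with $F\circ\gamma\not\equiv0$, such that the loop $\gamma(\varepsilon e^{i\theta})$ is freely homotopic to $g$ for small $\varepsilon>0$.

**Lemma 1.** *Let $g_1,\dots,g_r$ be arc elements. The largest quotient of $\Pi$ in which they are central is the fundamental group of the complement of an affine hypersurface.*

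*Proof.* Let $\gamma$ be a germ for $g_1$, let $\nu$ be the order of vanishing of $F\circ\gamma$, and let $\gamma_0$ be the Taylor polynomial of $\gamma$ of order $\nu$. Then
$$
F(\gamma_0(s)+s^{\nu+1}x)=s^\nu F_1(s,x),
$$
where $F_1$ is a polynomial and $F_1(0,x)$ is a non-zero constant. Thus $\Omega_1=\{F_1\ne0\}\subset\mathbb A^{N+1}$ contains the hyperplane $\{s=0\}$.

The map $(s,x)\mapsto(s,\gamma_0(s)+s^{\nu+1}x)$ identifies $\Omega_1\setminus\{s=0\}$ with $\mathbb C^\times\times\Omega$. The disk $x=(\gamma(s)-\gamma_0(s))/s^{\nu+1}$ is transverse to $\{s=0\}$, and its boundary represents $(1,g_1)\in\mathbb Z\times\Pi$. Hence $\pi_1(\Omega_1)$ is the quotient of $\mathbb Z\times\Pi$ by the normal closure of $(1,g_1)$. This is the largest quotient of $\Pi$ in which $g_1$ is central.

The quotient map is induced by the affine embedding $x\mapsto(1,x-\gamma_0(1))$, so it sends arc elements to arc elements. We conclude by induction on $r$. ∎

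**Lemma 2.** *Suppose that $\Pi\cong G\times\mathbb Z$, with $G$ a non-trivial finite perfect group. Then there is an irreducible curve $C\subset\mathbb P^2$ with $\pi_1(\mathbb P^2\setminus C)\cong G\times\mathbb Z/(\deg C)$.*

*Proof.* Take $F$ reduced. Since $H_1(\Omega)\cong\mathbb Z$, the polynomial $F$ is irreducible, and we may assume that the projection $\Pi\to\mathbb Z$ is the winding number of $F$. Choose $v\in\mathbb A^N$ at which the top homogeneous part of $F$ does not vanish. A large circle in the line $\mathbb Cv$ represents an element $\omega=(g,\deg F)$.

Put $a=|G|$ and $F_1(t,x)=F(x+t^av)$. This polynomial is irreducible of degree $d=a\deg F$, and the complement of its zero set is isomorphic to $\mathbb A^1\times\Omega$. Let $\Sigma\subset\mathbb P^{N+1}$ be the closure of $\{F_1=0\}$.

The $t$-axis meets the hyperplane at infinity transversely at a point outside $\Sigma$. A meridian of that hyperplane is therefore $\omega^{-a}=(1,-d)$. Hence $\pi_1(\mathbb P^{N+1}\setminus\Sigma)\cong G\times\mathbb Z/(d)$. By Bertini's theorem and Zariski's hyperplane section theorem [11], a general plane section of $\Sigma$ has the required properties. ∎

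## §2. A quotient of a braid group and its representation

In this section and the next, $n\ge8$ is enough.

Let $B$ be the fundamental group of the space of monic polynomials of degree $n$ with distinct non-zero roots. Equivalently, $B$ is the group of braids on the points $0,1,\dots,n$ in which the point $0$ returns to itself. We view its elements as mapping classes of a disk containing these points.

The group $B$ is generated by the half twists $\sigma_i$ of $i$ and $i+1$ $(1\le i<n)$ and the full twist $\tau$ of $0$ and $1$. Defining relations [6] are the usual ones among the $\sigma_i$, together with
$$
(\tau\sigma_1)^2=(\sigma_1\tau)^2,\qquad \tau\sigma_i=\sigma_i\tau\quad(i\ge2).
$$
Put
$$
t_j=(\sigma_1\cdots\sigma_{j-1})^j,\qquad z_j=(\tau\sigma_1\cdots\sigma_{j-1})^j .
$$
The Dehn twist about a simple closed curve surrounding exactly $j$ of the points $1,\dots,n$ is conjugate to $z_j$ if the curve also surrounds $0$, and to $t_j$ otherwise.

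Let $\Gamma$ be the quotient of $B$ by the relations
$$
\tau^k=\sigma_1^p=t_3^2=t_5^2=z_2^{2k}=z_3^k=z_4^{2k}=1. \tag{2.1}
$$
Let $\Gamma_0$ be the normal closure of $\sigma_1$ in $\Gamma$. It is generated by the elements $\tau^j\sigma_i\tau^{-j}$, and $\Gamma/\Gamma_0\cong\mathbb Z/(k)$.

Let $\Phi\in\mathbb F_p[Y]$ be the monic polynomial whose simple roots are the $\lambda$ of §0. Put $R=\mathbb F_p[Y]/(\Phi)$, and let $\zeta$ be the class of $Y$. The ring $R$ has the involution $\bar\zeta=\zeta^{-1}$, and $\zeta\pm1$ are units. It has one factor for each orbit of $\lambda$. This factor is $\mathbb F_q\times\mathbb F_q$ with the exchange involution if $\lambda\in\mathbb F_q$, and $\mathbb F_{q^2}$ otherwise.

On $V=Rv_0\oplus\dots\oplus Rv_{n-1}$ we define a skew-Hermitian form, linear in the first variable, by
$$
\langle v_0,v_0\rangle=\frac{\zeta-1}{\zeta+1},\qquad \langle v_i,v_{i+1}\rangle=-\langle v_{i+1},v_i\rangle=1, \tag{2.2}
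$$
all other products of basis vectors being zero. The Gram determinant of $V_j=Rv_0\oplus\dots\oplus Rv_{j-1}$ is $1$ for even $j$, and $\langle v_0,v_0\rangle$ for odd $j$. So every $V_j$ is unimodular, and
$$
G:=SU(V)\cong G(n,p,k).
$$
For an isotropic vector $v$, let $X(v)$ be the transvection $x\mapsto x+\langle x,v\rangle v$. We put
$$
\rho(\sigma_i)=X(v_i),\qquad \rho(\tau)x=x+(1+\zeta)\langle x,v_0\rangle v_0 .
$$
The map $\rho(\tau)$ multiplies $v_0$ by $\zeta$ and fixes $v_0^\perp$ pointwise. Thus all these maps are isometries.

**Proposition 1.** *These formulas define a representation $\rho$ of $\Gamma$, and $\rho(\Gamma_0)=G$.*

*Proof.* We first check the relations. The identity $X(v_i)X(v_{i+1})v_i=v_{i+1}$ gives the braid relations. The commutation relations and $\rho(\tau)^k=\rho(\sigma_1)^p=1$ are clear.

For $j\ge2$, put
$$
\delta=X(v_1)\cdots X(v_{j-1}),\qquad A(Y)=\frac{Y^j-(-1)^j}{Y+1}.
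$$
We have $\delta v_i=v_{i+1}$ for $1\le i\le j-2$, and
$$
\delta v_{j-1}=v_{j-1}-v_{j-2}+\dots+(-1)^jv_1 .
$$
Hence $A(\delta)v_1=0$, and $\delta^j=(-1)^j$ on the span of $v_1,\dots,v_{j-1}$. For odd $j$ this span is unimodular, and $\delta$ fixes its orthogonal complement pointwise. So the relations $t_3^2=t_5^2=1$ hold.

Put $\delta_1=\rho(\tau)\delta$. Since $\rho(\tau)v_1=v_1-(1+\zeta)v_0$, the same formulas give
$$
(\delta_1+1)v_0=v_1,\qquad A(\delta_1)v_1=(-1)^{j-1}(1+\zeta)v_0 .
$$
It follows that $\delta_1^jv_0=(-1)^{j-1}\zeta v_0$. The vectors $\delta_1^iv_0$ span $V_j$, so
$$
\rho(z_j)=(-1)^{j-1}\zeta\ \text{ on }V_j,\qquad \rho(z_j)=1\ \text{ on }V_j^\perp. \tag{2.3}
$$
For $j=2$ this shows that $\rho(z_2)$ commutes with $\rho(\tau)$, which is the remaining relation of $B$. It also gives the last three relations in (2.1).

We record one more identity for use in §4:
$$
\rho\big((\sigma_i\sigma_{i+1}\sigma_{i+2})^4\big)=X(v_i+v_{i+2})^2. \tag{2.4}
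$$
Both sides are the identity on the unimodular submodule $Rv_{i+1}+Rv_{i+2}$. If $x$ is orthogonal to this submodule, the left side adds to $x$ the vector
$$
\langle x,v_i\rangle\big(v_i+v_{i+1}+v_{i+2}+(v_{i+2}-v_{i+1}+v_i)\big),
$$
and so does the right side.

We now determine the image. Put
$$
m=n-2,\qquad e=v_{n-1},\qquad \iota=(\sigma_{n-2}\sigma_{n-1})^3,\qquad \kappa=\sigma_{m-1}^{-1}\,\iota\,\sigma_{m-1}\,\iota^{-1},
$$
and let $B_m\subset B$ be generated by $\tau,\sigma_1,\dots,\sigma_{m-1}$.

We have $e^\perp=V_m\oplus Re$. Let $N(e)$ be the group of isometries that fix $e$ and act trivially on $e^\perp/Re$. It consists of the maps
$$
E(v,\mu):x\mapsto x+\langle x,v\rangle e+\langle x,e\rangle v+\mu\langle x,e\rangle e\qquad(v\in V_m,\ \ \mu-\bar\mu=\langle v,v\rangle),
$$
with the multiplication rule
$$
E(v,\mu)E(v',\mu')=E(v+v',\,\mu+\mu'+\langle v',v\rangle).
$$
The homomorphism $\theta:N(e)\to V_m$, $E(v,\mu)\mapsto v$, has central kernel. Every element of this kernel is a commutator, because the trace maps $R$ onto its fixed ring. So a subgroup of $N(e)$ that maps onto $V_m$ is all of $N(e)$.

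**Claim.** *The $\rho(B_m)$-conjugates of $\rho(\kappa)$ generate $N(e)$.*

The map $\rho(\iota)$ is $-1$ on $Rv_{n-2}+Re$, and $1$ on the orthogonal complement, which contains $v_{m-1}+e$. So it sends $v_{m-1}$ to $v_{m-1}+2e$, and
$$
\rho(\kappa)=X(v_{m-1})^{-1}X(v_{m-1}+2e)=E(2v_{m-1},4).
$$
For $g\in\rho(B_m)$ we have $gE(v,\mu)g^{-1}=E(gv,\mu)$. By (2.3) with $j=m$, the additive span of the orbit $\rho(B_m)v_{m-1}$ is an $R$-module. It contains $v_1,\dots,v_{m-1}$ and $v_1-\rho(\tau)v_1=(1+\zeta)v_0$. Hence it equals $V_m$, and the Claim follows.

Thus $\rho(\Gamma_0)$ contains $N(e)$ and its conjugate $N(v_{n-2})$. Each of these groups is the product of its components in the factors $G_\lambda$. In each factor, the two components are the unipotent radicals of opposite proper parabolic subgroups. They generate a normal non-central subgroup of the quasi-simple group $G_\lambda$, and hence $G_\lambda$ itself. So $\rho(\Gamma_0)\supset G$. The reverse inclusion holds because transvections have determinant $1$. ∎

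## §3. Moving a pair of points

**Proposition 2.** *Let $\Delta$ be a disk containing exactly three of the marked points, none of which is $0$. Suppose that $g\in\Gamma$ is represented by a mapping class supported outside $\Delta$, and that $\rho(g)=1$. Then $g$ centralizes $\Gamma_0$.*

*Proof.* After conjugation, we may assume that $\Delta$ is a round disk containing $n-2$, $n-1$, $n$. Put $\sigma=\sigma_{n-1}$. We shall produce a nilpotent subgroup $U\subset\Gamma$ by moving the points $n-1$ and $n$ together. We then show that $g$ centralizes $U$, and that $U$ and $\sigma_{n-2}$ generate a subgroup containing $\Gamma_0$.

Consider braids on the points $0,1,\dots,m$ and one further point $*$ to their right. Those in which only $*$ moves form a free group $\mathcal F$. Its standard generators $y,x_1,\dots,x_m$ go around $0,1,\dots,m$ respectively.

The group $B_m$ normalizes $\mathcal F$. The automorphism $\alpha_i:x\mapsto\sigma_i^{-1}x\sigma_i$ is given by
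$$
x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,
$$
the other generators being fixed. The automorphism $x\mapsto\tau x\tau^{-1}$ sends $x$ to $(yx_1)^{-1}x(yx_1)$ for $x=y,x_1$, and fixes the other generators. All of these fix
$$
h=yx_1\cdots x_m .
$$
Define $x_j$ for all $j\in\mathbb Z$ by $x_{j+m}=h^{-1}x_jh$. The formulas above show that conjugation by $\tau\sigma_1\cdots\sigma_{m-1}$ sends $x_j$ to $x_{j+1}$ for all $j$. We call this automorphism the *rotation*.

Doubling the strand $*$ gives a $B_m$-equivariant homomorphism $\pi:\mathcal F\to B$ whose image commutes with $\sigma$. For a non-empty set $I\subset\{0,\dots,m\}$, let $x_I$ be the product, in increasing order, of the standard generators around the points of $I$. Then
$$
\pi(x_I)=T'\,T^{-1}\sigma^{-2}. \tag{3.1}
$$
Here $T$ and $T'$ are the Dehn twists about nested curves surrounding $I$ and $I\cup\{n-1,n\}$, and the three factors commute. When $|I|=1$, the twist $T$ is trivial.

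Let $P\subset\Gamma$ be generated by $\sigma$ and the image of $\pi(\mathcal F)$, and put $\bar P=P/\langle\sigma\rangle$. The group $B_m$ acts on $\bar P$. We keep the names of the elements of $\mathcal F$ for their images in $\bar P$. By (2.1) and (3.1), the following relations hold in $\bar P$:
$$
x_i^2=1,\qquad (x_ix_jx_l)^2=1\quad(1\le i<j<l\le m), \tag{3.2}
$$
$$
(yx_1)^k=(yx_2)^k=1,\qquad y^{2k}=(yx_1x_2)^{2k}=1. \tag{3.3}
$$

Put $w_j=x_jx_{j+1}$ for $j\in\mathbb Z$. Let $\bar U\subset\bar P$ be the subgroup generated by the $w_j$. It consists of the words of even length in the involutions $x_j$. It is therefore normal in $\bar P=\langle h,x_1,\dots,x_m\rangle$. It is also stable under $B_m$, since $B_m$ sends each $x_j$ to a conjugate of some $x_l$. Let $U\subset P$ be the inverse image of $\bar U$.

Congruences between indices are taken modulo $m$.

**Claim 1.** *If $i\not\equiv j,\,j+1$, then $x_i$ inverts $w_j$.*

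*Proof.* Using the rotation, we may assume that $1\le j\le m-2$ and $i\equiv0$. By (3.2), $x_m$ inverts $w_j$.

Put $h_1=yx_1\cdots x_{m-1}$. The powers of $z_{m-1}$ fix $x_m$ and conjugate $y,x_1,\dots,x_{m-1}$ by the powers of $h_1$. So $x_m$ inverts $h_1^aw_jh_1^{-a}$ for every $a\in\mathbb Z$. Equivalently, every $h_1^{-a}x_mh_1^a$ inverts $w_j$.

These elements generate the normal closure of $x_m$ in the free group on $h_1$ and $x_m$. Since $h=h_1x_m$, the element $x_i$ is a conjugate of $x_m$ in this free group. It is therefore a word of odd length in the elements $h_1^{-a}x_mh_1^a$, and it inverts $w_j$. ∎

It follows that
$$
[w_i,w_j]=1\qquad\text{unless }\ i-j\equiv0,\pm1. \tag{3.4}
$$
Also $w_j$ commutes with $w_{j+1}$, because both $x_j$ and $x_{j+1}$ invert $w_{j+1}$.

**Claim 2.** *We have $w_j^p=1$ for all $j$. If $i\equiv j$, then $w_i$ commutes with $w_j$ and with $w_{j-1}w_{j+1}$.*

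*Proof.* The elements $w_1,w_2,w_3$ commute with one another, and
$$
\alpha_1:(w_1,w_2,w_3)\mapsto(w_1,\ w_1w_2,\ w_3),\qquad
\alpha_2:(w_1,w_2,w_3)\mapsto(w_1w_2^{-1},\ w_2,\ w_2w_3).
$$
Since $\sigma_1^p=1$ in $\Gamma$, the automorphism $\alpha_1^p$ of $\bar P$ is trivial. Hence $w_1^p=1$.

By (3.4), $w_1$ commutes with $h^{-a}w_3h^a$ for all $a$. We apply to this relation the automorphisms
$$
\alpha_1\alpha_2:(w_1,w_3)\mapsto(w_2^{-1},\ w_1w_2w_3),\qquad
\alpha_1^{-1}\alpha_2^{-1}:(w_1,w_3)\mapsto(w_2,\ w_1w_2^{-1}w_3).
$$
They fix $h$, so $w_2$ commutes with both elements $h^{-a}w_1w_2^{\pm1}w_3h^a$. As $w_2$ has odd order, it commutes with $h^{-a}w_2h^a$ and with $h^{-a}w_1w_3h^a$. The rotation gives the assertions for all indices. ∎

**Claim 3.** *The group $\bar U$ is nilpotent of class at most $2$.*

*Proof.* It is enough to show that $c=[w_i,w_j]$ is central in $\bar U$ when $j\equiv i+1$.

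In any group, $[az,b]=[a,b]$ if $z$ commutes with $b$, and $[a,bz]=[a,b]$ if $z$ commutes with $a$. By (3.4) and Claim 2, we obtain
$$
c=[w_i,w_j]=[w_{i+2}^{-1},w_j]=[w_{i+2}^{-1},w_{j+2}^{-1}]=[w_{i+4},w_{j+2}^{-1}]=\cdots .
$$
In each expression the two indices have consecutive residues, and this pair of residues advances by one at each step. Given $l$, choose an expression in which the residues are $l+2$ and $l+3$. Then (3.4) shows that $c$ commutes with $w_l$. ∎

**Claim 4.** *Put $Z=[U,U]\langle\sigma\rangle$ and $M=U/Z$. Then $\rho(U)=N(e)$, and $\theta\circ\rho$ induces a bijection $M\to V_m$.*

*Proof.* The group $M$ is the abelianization of $\bar U$, and is a vector space over $\mathbb F_p$. All the $x_j$ act on it in the same way, because they are congruent modulo $\bar U$. Since $x_j$ inverts $w_j$, this action is $-1$.

Let $Y$ denote the action of $yx_1$ on $M$. Then $y$ acts as $-Y$ and $h$ acts as $\pm Y$. We have $yx_2=(yx_1)w_1$ and $yx_1x_2=yw_1$. So (3.3) gives
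$$
\sum_{a=0}^{k-1}Y^aw_1=0,\qquad \sum_{a=0}^{2k-1}(-Y)^aw_1=0 .
$$
The greatest common divisor of these two polynomials in $\mathbb F_p[Y]$ is $\Phi$. The rotation fixes $h$, so it commutes with $Y$. Hence $\Phi(Y)w_j=0$ for every $j$. Thus $M$ is an $R$-module generated by $w_1,\dots,w_m$, and $|M|\le|R|^m=|V_m|$.

By (3.1), $\pi(x_m)=\iota\sigma^{-2}$. Since $x_{m-1}=\alpha_{m-1}(x_m)$ and $\iota^2=1$ in $\Gamma$, the element $w_{m-1}$ is the class of $\kappa$. So $U$ is generated by $\sigma$ and the $B_m$-conjugates of $\kappa$.

We have $\rho(\sigma)=E(0,1)$. The Claim of §2 now gives $\rho(U)=N(e)$. Hence $\theta\circ\rho$ induces a surjection $M\to V_m$, which is a bijection by the count above. ∎

**Claim 5.** *The element $g$ centralizes $U$.*

*Proof.* Since $g$ is supported outside $\Delta$, it commutes with $\sigma$, $\sigma_{n-2}$ and $\iota$. For the same reason it is obtained, up to a power of $\sigma$, by doubling the strand $*$ of a braid in $\mathcal F\rtimes B_m$. Hence it normalizes $U$. Since $\rho(g)=1$, Claim 4 shows that $g$ acts trivially on $M$.

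The involution $\iota$ acts on $\bar U$ as $x_m$ does. So it acts on $M$ as $-1$. By Claim 3, it then acts trivially on $[\bar U,\bar U]=Z/\langle\sigma\rangle$. If $z\in Z$ and $\iota z\iota^{-1}=z\sigma^a$, then $\iota^2=1$ gives $\sigma^{2a}=1$, and so $\sigma^a=1$. Thus $\iota$ centralizes $Z$.

It follows that, for $u\in U$, the element
$$
u^*=u\,\iota u^{-1}\iota^{-1}
$$
depends only on the class of $u$ in $M$. Hence $gu^*g^{-1}=(gug^{-1})^*=u^*$.

The class of $u^*$ in $M$ is twice that of $u$, so these classes exhaust $M$. Since $\bar U$ is nilpotent, the elements $u^*$ and $\sigma$ generate $U$. ∎

Finally, put $\Gamma_1=\langle U,\sigma_{n-2}\rangle$. We have shown that $g$ centralizes $\Gamma_1$, so it remains to prove that $\Gamma_1\supset\Gamma_0$.

The elements $\tau,\sigma_1,\dots,\sigma_{n-4}$ normalize $U$ and commute with $\sigma_{n-2}$, so they normalize $\Gamma_1$. The elements $\sigma_{n-2}$ and $\sigma_{n-1}$ belong to $\Gamma_1$.

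By (3.1), the Dehn twist about a round curve surrounding $n-3,\dots,n$ is
$$
\pi(x_{m-1}x_m)\,\sigma^2\sigma_{n-3}^2\in U\sigma_{n-3}^2 .
$$
This twist normalizes $U$ and commutes with $\sigma_{n-2}$. Hence $\sigma_{n-3}^2$ normalizes $\Gamma_1$. So does $\sigma_{n-3}$, because its order is odd.

Thus $\Gamma_1$ is normal in $\Gamma$. As it contains $\sigma$, it contains $\Gamma_0$. ∎

## §4. Structure of $\Gamma_0$

We use the Curtis–Tits theorem in the following form [10; Theorem 2.9.3]. Let $K$ be a finite group of Lie type, of universal type and of twisted rank at least $3$. Its *fundamental subgroups* are the subgroups generated by the root groups of a simple root and of its negative. Then $K$ is the universal completion of the amalgam formed by the fundamental subgroups and the subgroups generated by two of them.

**Proposition 3.** *If $n\ge12$, the kernel of $\rho:\Gamma_0\to G$ is central in $\Gamma_0$.*

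*Proof.* Let $\Delta_1,\Delta_2,\Delta_3$ be round disks containing the points $\{2,3,4\}$, $\{6,7,8\}$, $\{10,11,12\}$ respectively. For $a=1,2,3$, put
$$
H_a=Rv_{4a-2}+Rv_{4a-1}.
$$
These are mutually orthogonal hyperbolic planes. Let $L_a\cong SU(H_a^\perp)$ be the subgroup of $G$ fixing $H_a$ pointwise. Let $\Lambda_a$ be the group of those $g\in\Gamma_0$ which satisfy $\rho(g)\in L_a$ and have a representative supported outside $\Delta_a$.

**Claim.** *We have $\rho(\Lambda_a\cap\Lambda_b)=L_a\cap L_b$ for all $a,b$, including $a=b$.*

*Proof.* For each $i\in\{4a-2,\,4b-2\}$, replace the four basis vectors $v_{i-1},v_i,v_{i+1},v_{i+2}$ by the two vectors
$$
v_{i-1}+v_{i+1},\qquad v_i+v_{i+2}.
$$
When $i+2=n$, the vector $v_{i+2}$ and the second new vector are absent. The resulting list lies in $(H_a+H_b)^\perp$, and its Gram matrix is again (2.2), of size $n-2$ or $n-4$. It is therefore a basis of this complement.

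By (2.4), the transvection along a new vector is the image of the $\frac{p+1}{2}$-th power of a Dehn twist. The curve of this twist surrounds $i-1,\dots,i+2$ or $i,\dots,i+3$, and can be taken disjoint from the three disks. The half twists $\sigma_l$ belonging to the unchanged vectors are supported outside $\Delta_a\cup\Delta_b$, and so is $\tau$.

The conjugates of these Dehn twists and half twists by the powers of $\tau$ lie in $\Lambda_a\cap\Lambda_b$. By Proposition 1 in rank $n-2$ or $n-4$, their images generate $L_a\cap L_b$. ∎

Let $Z_0$ be the intersection of $\ker\rho$ with the center of $\Gamma_0$. By Proposition 2, the kernel of $\Lambda_a\to L_a$ lies in $Z_0$. We therefore obtain homomorphisms
$$
\varphi_a:L_a\longrightarrow\Gamma_0/Z_0,\qquad \rho\circ\varphi_a=\mathrm{id},
$$
and the image of $\varphi_a$ is the image of $\Lambda_a$. By the Claim, $\varphi_a=\varphi_b$ on $L_a\cap L_b$.

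We choose fundamental subgroups in each factor $G_\lambda$ as follows.

* Suppose that $G_\lambda=SU_n(q)$. Write its natural module as an orthogonal sum of hyperbolic planes $P_1,\dots,P_r$ and a space $A$ of dimension at most $1$, where $P_1,P_3,P_5$ are the components of $H_1,H_2,H_3$. For $l<r$, the fundamental subgroup $K_l\cong SL_2(q^2)$ acts on $P_l+P_{l+1}$. The last one is $K_r=SU(P_r+A)$.
* Suppose that $G_\lambda=SL_n(q)$. Choose a basis $e_1,\dots,e_n$ of its natural module such that $\{e_1,e_2\}$, $\{e_4,e_5\}$, $\{e_7,e_8\}$ span the components of $H_1,H_2,H_3$, and the other vectors span the component of $(H_1+H_2+H_3)^\perp$. The fundamental subgroup $K_l\cong SL_2(q)$ acts on the span of $e_l$ and $e_{l+1}$.

In both cases every fundamental subgroup lies in at least two of $L_1,L_2,L_3$. Hence any two of them, from the same factor or from different factors, lie in a common $L_a$.

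By the Curtis–Tits theorem, the restrictions of the $\varphi_a$ to the fundamental subgroups extend to a homomorphism on each $G_\lambda$. The images of different factors commute, since the images of their fundamental subgroups do. We obtain a homomorphism
$$
\varphi:G\longrightarrow\Gamma_0/Z_0,\qquad\rho\circ\varphi=\mathrm{id}.
$$

It remains to show that $\varphi$ is surjective. The group $L_1$ is generated by fundamental subgroups, so $\varphi=\varphi_1$ on $L_1$. The group $L_2$ is generated by $L_1\cap L_2$ together with $K_1$ in each unitary factor and $K_1,K_2$ in each linear factor. So $\varphi=\varphi_2$ on $L_2$.

Thus the image of $\varphi$ contains the images of $\Lambda_1$ and $\Lambda_2$. The generator $\tau^j\sigma_i\tau^{-j}$ of $\Gamma_0$ lies in $\Lambda_2$ if $i\le4$, and in $\Lambda_1$ if $i\ge5$. Hence $\varphi$ is surjective, and the kernel of $\rho$ on $\Gamma_0$ is $Z_0$. ∎

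## §5. Construction of the curve

*Proof of the Theorem.* Let $\Omega\subset\mathbb A^n$, with coordinates $(a_1,\dots,a_{n-1},s)$, be the open set where
$$
x^n+a_1x^{n-1}+\dots+a_{n-1}x+s^k
$$
has distinct roots. The part of $\Omega$ where $s\neq0$ is a cyclic covering of degree $k$ of the space whose fundamental group is $B$. Its fundamental group is the kernel $B'$ of the homomorphism $B\to\mathbb Z/(k)$ given by $\tau\mapsto1$ and $\sigma_i\mapsto0$.

Along a meridian of $\{s=0\}$, one root turns $k$ times around $0$. Hence $\pi_1(\Omega)$ is the quotient of $B'$ by the normal closure of $\tau^k$. It is generated by the elements $\tau^j\sigma_i\tau^{-j}$. By the braid relations, all of these are conjugate to $\sigma_2$ in $B'$. So $\pi_1(\Omega)$ has cyclic abelianization.

The group $\Gamma_0$ is the quotient of $\pi_1(\Omega)$ by the normal closure of the elements
$$
\tau^jg\tau^{-j},\qquad 0\le j<k,\qquad g\in\{\sigma_1^p,\ t_3^2,\ t_5^2,\ z_2^{2k},\ z_3^k,\ z_4^{2k}\}. \tag{5.1}
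$$
We check that these are arc elements. As $u$ describes a small circle around $0$, the polynomials
$$
\big((x-1)^2-u^p\big)\prod_{i=3}^n(x-i),
$$
$$
\prod_{i=1}^l(x-1-iu^2)\prod_{i=l+1}^n(x-i),\qquad
\prod_{i=1}^l(x-iu^b)\prod_{i=l+1}^n(x-i)
$$
describe the conjugacy classes of $\sigma_1^p$, $t_l^2$ and $z_l^b$ respectively. Here $i$ is an integer index and $b$ is $k$ or $2k$.

In each case the constant term vanishes at $u=0$ to an order divisible by $k$. It therefore has $k$ holomorphic $k$-th roots $s(u)$. The resulting $k$ germs in $\mathbb A^n$ represent all the conjugates of $g$ listed in (5.1).

By Lemma 1, there is an affine hypersurface whose complement has as fundamental group the largest quotient $\Pi$ of $\pi_1(\Omega)$ in which the elements (5.1) are central. This group is a central extension of $\Gamma_0$. Its abelianization is cyclic. It is also infinite, being the first homology group of the complement of a non-empty affine hypersurface.

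Let $N$ be the kernel of the surjection $\Pi\to G$, and let $\Pi'$ be the commutator subgroup of $\Pi$. By Proposition 3, $[[N,\Pi],\Pi]=1$. The three subgroups lemma gives $[\Pi',N]=1$.

Since $G$ is perfect, $\Pi=\Pi'N$. Since $\Pi/\Pi'$ is cyclic,
$$
\Pi'=[\Pi',\Pi]=[\Pi',\Pi'] .
$$
Thus $\Pi'$ is a perfect central extension of $G$.

For $n\ge12$, the groups $SL_n(q)$ and $SU_n(q)$ are perfect and have trivial Schur multiplier [10; §6.1]. The same is then true of $G$. Hence $\Pi'\to G$ is an isomorphism, and
$$
\Pi=\Pi'\times N\cong G(n,p,k)\times\mathbb Z .
$$
Lemma 2 now gives the curve $C$. ∎

*Remark.* The method of this section also applies to symplectic groups over prime fields. For $g\ge2$, it follows from [1], [3] and [5] that $Sp_{2g}(p)$ is the quotient of the ordinary braid group on $2g+1$ strands by the relations $\sigma_1^p=t_3^2=t_5^2=1$. Starting from the discriminant of monic polynomials of degree $2g+1$, the same argument gives an irreducible curve with group $Sp_{2g}(p)\times\mathbb Z/(d)$.
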